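\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\roman*)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dV}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\ks}{\mathfrak{s}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cu}{\widetilde{u}}
\newcommand{\cv}{\widetilde{v}}
\newcommand{\cw}{\widetilde{w}}
\newcommand{\cD}{\widetilde{D}}
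\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\cnabla}{\widetilde{\nabla}}
\newcommand{\cmE}{\widetilde{\mathcal{E}}}
\newcommand{\cmG}{\widetilde{\mathcal{G}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Polydifferential operators of arbitrary rank and weight]{Conformally covariant polydifferential operators of arbitrary rank and weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimension of the space of conformally covariant polydifferential operators between densities on $S^n$, $n\geq3$, for every rank, every order, and all real weights. All of these operators have curved analogues if $n$ is odd or the order is at most $n$, and this range is sharp. In particular, in this range there are always at least $\binom{k+2}{2}$ independent tridifferential operators of order $2k$. We also prove that the symmetrized ambient operators of Case and Cieslak induce formally self-adjoint operators, as they expected, and that their conjectural count of the formally self-adjoint operators on the sphere fails from order twelve on.
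\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The GJMS operators~\cite{GJMS} are conformally covariant operators with leading term $\Delta^k$, defined on $n$-manifolds when $n$ is odd or $n\geq2k$. Their multilinear relatives govern nonlinear curvature prescription problems; see the survey~\cite{Case}. One would like to know how many such operators exist on the sphere, which of them extend to curved manifolds, and which are formally self-adjoint.

For two inputs there are good answers. Ovsienko and Redou~\cite{OR} found the operators on the sphere for generic weights, and Clerc~\cite{Clerc1,Clerc2} treated all weights. Case, Lin, and Yuan~\cite{CLY} constructed curved versions in the Fefferman--Graham ambient space. Case and Yan~\cite{CY}, and then Chern and Yan~\cite{ChY}, proved formal self-adjointness at the appropriate weight.

Less is known for three inputs. Bouarroudj~\cite{Bou} gave such operators on flat space, and Alexakis~\cite{Ale} studied nonlinear operators in odd dimensions away from exceptional weights. The work closest to ours is that of Case and Cieslak~\cite[Theorem~1.1]{CC}. For $n$ odd or $n\geq2k$, and for any weights, they found a $(k+1)$-dimensional space of coefficients $A$ for which the ambient operator
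\begin{equation}
\label{eqn:cc}
\sum_{|\alpha|=k}\binom{k}{\alpha}A_\alpha\,\cDelta^{\alpha_1}\Bigl(\cDelta^{\alpha_2}\bigl((\cDelta^{\alpha_3}\cu)(\cDelta^{\alpha_4}\cv)\bigr)\cdot\cDelta^{\alpha_5}\cw\Bigr)
\end{equation}
induces a conformally covariant tridifferential operator.

We determine the size of the space of \emph{all} operators on the sphere, for any number of inputs and with no restriction on the weights. Throughout, $n\geq3$, $k\geq0$, and $m\geq1$ are integers, $r:=m+1$ is the rank, and $\bN=\{1,2,\dotsc\}$, $\bN_0=\bN\cup\{0\}$. Given $w_1,\dotsc,w_m\in\bR$, define $w_0$ and $\ell_0,\dotsc,\ell_m$ by
\[
w_0+w_1+\dotsm+w_m=2k-n,\qquad \ell_i:=w_i+\tfrac n2 .
\]
Let $\mE[w]$ denote the densities of weight $w$. Let $\mD$ be the space of multilinear differential operators
\begin{equation}
\label{eqn:mapping}
\mE[w_1]\otimes\dotsm\otimes\mE[w_m]\to\mE[w_1+\dotsm+w_m-2k]=\mE[-n-w_0]
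\end{equation}
on $S^n$ that commute with all conformal diffeomorphisms, including those that reverse orientation.

The answer is expressed through spherical harmonics. Let $F(w)$ be the complex $O(n+2)$-module of harmonic polynomials of degree $w$ on $\bR^{n+2}$ if $w\in\bN_0$, and let $F(w):=0$ otherwise. For a finite-dimensional $O(n+2)$-module $F$, let $e_F(\lambda)$ be the multiplicity in $F$ of the character $1\otimes e^{\sqrt{-1}\lambda\theta}$ of $O(n)\times SO(2)$. Set
\[
J(\ell,\ell';F):=\begin{cases}e_F(\ell-\ell')-e_F(\ell+\ell'),&\text{if $\ell,\ell'\in\bN$},\\0,&\text{otherwise}.\end{cases}
\]
With $E:=F(w_0)\otimes\dotsm\otimes F(w_m)$, define
\[
J_{ij}:=J\Bigl(\ell_i,\ell_j;\bigotimes_{s\neq i,j}F(w_s)\Bigr),\quad I^+:=\dim E^{O(n+2)},\quad I^-:=\dim(E\otimes\det)^{O(n+2)} .
\]
Finally, let $\chi$ be the dimension of the space of $O(n)$-invariant homogeneous polynomials of degree $2k$ in $r-2$ vectors of $\bR^n$.

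\begin{theorem}
\label{dimension}
For all $n\geq3$, $r\geq2$, $k\geq0$, and $w_1,\dotsc,w_m\in\bR$,
\[
\dim\mD=\chi+\sum_{0\leq i<j\leq m}J_{ij}-\binom{r-1}{2}I^++\binom{r-2}{n-1}I^- .
\]
Moreover, $\dim\mD\geq\chi$.
\end{theorem}

Thus the dimension equals $\chi$ unless \emph{every} one of $w_0,\dotsc,w_m$ lies in $\bN_0\cup(\bN-\frac n2)$. By the first fundamental theorem of invariant theory~\cite{Weyl}, $I^-=0$ when $r\leq n+1$. The generic value $\chi$ is not new, since it can be read off from the character of a tensor product of generalized Verma modules. The content of Theorem~\ref{dimension} lies in the exceptional weights.

Our second result passes from the sphere to arbitrary conformal manifolds.

\begin{theorem}
\label{curved}
Suppose that $n$ is odd or $n\geq2k$. Every $D\in\mD$ is the value on $S^n$ of a natural conformally covariant polydifferential operator~\eqref{eqn:mapping} on Riemannian $n$-manifolds. If $w_0=\dotsm=w_m$ and $D$ is formally self-adjoint, then this operator can be chosen formally self-adjoint.
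\end{theorem}

If $n$ is even and $2k>n$, then the conclusion fails in every rank; see Remark~\ref{rk:sharp}. For three inputs we obtain the following improvement of~\cite[Theorem~1.1]{CC}.

\begin{corollary}
\label{tri}
For all $w_1,w_2,w_3\in\bR$, the space of conformally covariant tridifferential operators of order $2k$ on $S^n$ has dimension
\[
\binom{k+2}{2}+\sum_{0\leq i<j\leq3}J_{ij}-3I^+\ \geq\ \binom{k+2}{2} .
\]
All of them have curved analogues if $n$ is odd or $n\geq2k$. Here $J_{ij}=0$ unless $\ell_i,\ell_j\in\bN$ and the other two weights $b,b'$ lie in $\bN_0$. In that case $J_{ij}$ is the number of pairs $(a,d)\in\bN_0^2$ with $d\equiv b+b'\pmod2$ and
\[
\max\bigl\{|\ell_i-\ell_j|,|b-b'|\bigr\}\leq d\leq\min\bigl\{\ell_i+\ell_j-2,\ b+b'-2a\bigr\}.
\]
\end{corollary}

For example, if $n=2k$ and all weights vanish, then the dimension is $\binom{k+2}{2}+3$.

The proof of Theorem~\ref{dimension} shares with~\cite{CC} the idea of computing the Euler characteristic of a complex. Our complex computes relative Lie algebra cohomology. It treats the inputs and the output symmetrically and satisfies Poincar\'e duality, and this lets us find its higher cohomology at every weight. The proof of Theorem~\ref{curved} uses the exponential map of the ambient metric to identify jets of densities with jets on the sphere. This is in the spirit of the jet isomorphism theorem of Fefferman and Graham~\cite{FG}. For linear operators, curved analogues were constructed in great generality by Eastwood and Slov\'ak~\cite{ES}. We do not claim that our operators have the form~\eqref{eqn:cc}, and we do not classify the curved operators that vanish on the sphere.

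We turn to formal self-adjointness, for which all weights are equal to
\[
w=-\frac{n-2k}{r}.
\]
Case and Cieslak~\cite[Theorem~1.2]{CC} proved, for $n>2k$, that the cyclic symmetrizations of their operators~\eqref{eqn:cc} are formally self-adjoint in the ambient space. They expected the same of the induced operators, and they asked for a simple explanation of the cancellations in the known proofs of such statements~\cite{GZ,CY,ChY}. In the next theorem, $Q$ is the standard defining function of the metric cone, and $\cmE[w]$ is the space of ambient functions homogeneous of degree $w$.

\begin{theorem}
\label{descent}
Suppose that $n$ is odd or $n\geq2k$, and set $w=-\frac{n-2k}{r}$. Let $\cD$ be a formally self-adjoint ambient polydifferential operator of rank $r$ and homogeneity $-2k$. Suppose that, on straight ambient spaces,
\begin{equation}
\label{eqn:commute}
\cD(Q\cu_1\otimes\cu_2\otimes\dotsm\otimes\cu_m)=Q\,\cD(\cu_1\otimes\dotsm\otimes\cu_m)
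\end{equation}
for all $\cu_1\in\cmE[w-2]$ and $\cu_2,\dotsc,\cu_m\in\cmE[w]$. Then the operator induced by $\cD$ is formally self-adjoint. In particular, this holds for the operators of~\cite[Theorem~1.2]{CC}.
\end{theorem}

The proof is short: one integrates by parts against $Q^{-1}$ and takes a residue. It is a variant of the logarithmic-term argument of Case and Yan~\cite{CY}, but it needs no formula for $\cD$.

Case and Cieslak also expected the formally self-adjoint tridifferential operators of order $2k<n$ on the sphere to form a space of dimension $k$. To state the correct count, let $U$ be the standard $(r-1)$-dimensional representation of the symmetric group $S_r$. For $r\geq3$, write the permutation representation on two-element subsets as $U\oplus W$.

\begin{theorem}
\label{fsa-count}
Let $3\leq r\leq n+1$ and let all weights equal $w=-\frac{n-2k}{r}$. If $n$ is even, assume that $w\notin\bN$; this is automatic if $n\geq2k$. Then the formally self-adjoint elements of $\mD$ form a space of dimension $\dim(\Sym^kW)^{S_r}$. For $r=4$ this is the number $p_3(k)$ of partitions of $k$ into at most three parts.
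\end{theorem}

The integer $p_3(k)$ is the one nearest to $(k+3)^2/12$. It equals $k$ for $1\leq k\leq5$ and exceeds $k$ for all $k\geq6$; for instance, $p_3(6)=7$. So the expected count fails from order twelve on. By Theorem~\ref{curved}, it fails even if one admits only operators with formally self-adjoint curved analogues. The same count of symmetric polynomials in three variables occurs for quartic contact interactions in the physics literature~\cite{HPPS}.

The rest of the paper has four sections.

Section~\ref{sec:bg} fixes terminology and describes the modules dual to jets of densities.

Section~\ref{sec:sphere} contains the proofs of Theorem~\ref{dimension} and of the formulas in Corollary~\ref{tri}.

Section~\ref{sec:curved} contains the proof of Theorem~\ref{curved}.

Section~\ref{sec:fsa} contains the proofs of Theorems~\ref{descent} and~\ref{fsa-count}.

\section{Ambient spaces and generalized Verma modules}
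\label{sec:bg}

In this section we recall the geometric setting, with the terminology of~\cite{CC}, and translate the definition of $\mD$ into algebra.

A conformal manifold $(M^n,\kc)$ has a metric cone $\mG=\{(x,g_x):g\in\kc\}$ with dilations $\delta_s(x,g_x)=(x,s^2g_x)$. The space $\mE[w]$ consists of the smooth functions on $\mG$ that are homogeneous of degree $w$. A choice of $g\in\kc$ identifies $\mG$ with $\bR_+\times M$ and $\mE[w]$ with $C^\infty(M)$.

A \emph{natural polydifferential operator} of rank $r$ is a universal linear combination $D^g(u_1\otimes\dotsm\otimes u_m)$ of complete contractions of covariant derivatives of the curvature and of the inputs, linear in each input. It is \emph{conformally covariant} if the map~\eqref{eqn:mapping} that it defines is independent of $g\in\kc$. It then has \emph{homogeneity} $-2k$, meaning that $D^{c^2g}=c^{-2k}D^g$. It is \emph{formally self-adjoint} if its \emph{Dirichlet form}
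\[
\int_Mu_0\,D^g(u_1\otimes\dotsm\otimes u_m)\dvol_g
\]
is symmetric in compactly supported $u_0,\dotsc,u_m$. An \emph{ambient polydifferential operator} is a homogeneous natural operator in dimension $n+2$, evaluated at ambient metrics.

We use the following results of Fefferman and Graham~\cite[Chapters~2 and~3]{FG}.

\begin{enumerate}[label=(A\arabic*)]
\item For each $g\in\kc$ there is an ambient metric of the form
\begin{equation}
\label{eqn:normal}
\cg=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_0=g,
\end{equation}
on a dilation-invariant neighborhood $\cmG$ of $\mG=\{\rho=0\}$ in $\bR_+\times M\times\bR$. If $n$ is odd, the Taylor coefficients of $g_\rho$ are natural tensors of $g$. If $n$ is even, this holds for the coefficients of order less than $n/2$ and for the trace of the coefficient of order $n/2$. The rest of the Taylor series is free, and we choose it to be zero.
\item An ambient metric of this form relative to any representative of $\kc$, with any choice of the free terms, can be brought to the form~\eqref{eqn:normal} relative to $g$ by a dilation-equivariant diffeomorphism fixing $\mG$. The resulting family $g'_\rho$ satisfies $g'_\rho-g_\rho=O(\rho^\infty)$ if $n$ is odd. If $n$ is even, then $g'_\rho-g_\rho=\rho^{n/2}T+O(\rho^{n/2+1})$ with $\tr_gT=0$.
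\end{enumerate}
The metric~\eqref{eqn:normal} is \emph{straight}: the generator $X=t\partial_t$ of dilations satisfies $\cnabla X=\Id$. We set $Q:=\cg(X,X)=2\rho t^2$. For the sphere, $\mG$ is the future null cone of $\bR^{n+1,1}$, Minkowski space is an ambient space, and the conformal group is the group $G=O^+(n+1,1)$ preserving $\mG$.

We now pass to algebra, working over $\bC$; this does not change any dimension. In stereographic coordinates, the Lie algebra of $G$ is $\kg=\kt\oplus\kl\oplus\ks$. Here $\kt$ consists of the translations, $\ks$ of the special conformal vector fields, and $\kl$ is the Lie algebra of the group $L=O(n)\times\bR_+$ of orthogonal maps and dilations. We call the eigenvalues of the dilation generator \emph{grades}, normalized so that $\kt$ has grade $1$ and $\ks$ has grade $-1$. The part of grade $\lambda$ of a module $N$ is $N_{[\lambda]}$.

Let $\mC$ be the category of $(\kg,L)$-modules $N=\bigoplus_{\lambda\in\lambda_0+\bN_0}N_{[\lambda]}$, for some $\lambda_0\in\bR$, with finite-dimensional graded parts. It is closed under tensor products. Let $N^\vee$ be the graded dual of $N$, with the action twisted by inversion in the unit sphere. This twist exchanges $\kt$ and $\ks$, and $(N^\vee)_{[\lambda]}=(N_{[\lambda]})^*$. The functor $N\mapsto N^\vee$ is exact and commutes with tensor products. A simple module is determined by its part of lowest grade, and $O(n)$-modules are self-dual. Hence $N^\vee\cong N$ when $N$ is simple.

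Finite-dimensional $O(n+2)$-modules $F$ are, by complexification, self-dual semisimple objects of $\mC$. The dilation generator complexifies to a generator of $SO(2)$, so
\[
\dim F_{[\lambda]}^{O(n)}=e_F(\lambda)=e_F(-\lambda).
\]

Let $V(w)\in\mC$ be the generalized Verma module dual to the jets of $\mE[w]$ at the origin. It is the polynomial ring $\bC[\xi^1,\dotsc,\xi^n]$, on which $\kt$ acts by multiplication, and $1$ has grade $-w$. An element of $\mD$ has constant coefficients in stereographic coordinates. Passing to its symbol gives the standard identification
\begin{equation}
\label{eqn:singular}
\mD\otimes\bC\cong H^0\bigl(\ks,V(w_1)\otimes\dotsm\otimes V(w_m)\bigr)^{O(n)}_{[n+w_0]} .
\end{equation}
The symbols in question are homogeneous of degree $2k$.

Put $q:=|\xi|^2$ and $\ell:=w+\frac n2$. Define
\[
V'(w):=\begin{cases}q^\ell V(w),&\text{if $\ell\in\bN$},\\0,&\text{otherwise},\end{cases}\qquad K(w):=V(w)/V'(w).
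\]
The structure of these modules is well known. We include a proof because we need the splitting in part~(iii).

\begin{lemma}
\label{structure}
Let $w\in\bR$.
\begin{enumerate}
\item If $w\notin\bN_0$ and $\ell\notin\bN$, then $V(w)$ is simple. If $\ell\in\bN$, then $V'(w)$ is a submodule isomorphic to the simple module $V(-n-w)$.
\item There are a simple module $\Sigma(w)$ and exact sequences
\[
0\to\Sigma(w)\to K(w)\to F(w)\to0,\qquad0\to F(w)\to K(w)^\vee\to\Sigma(w)\to0 .
\]
\item As a module for $\ks$ and $L$, we have $V(w)\cong V'(w)\oplus\Sigma(w)\oplus F(w)$, and the quotient map $V(w)\to F(w)$ is the projection to the last summand.
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $0\leq a\leq c$, let $V_{a,c}$ be $q^a$ times the harmonic polynomials of degree $c-a$. These are pairwise inequivalent irreducible $L$-modules with sum $V(w)$. The action of $\kt$ maps $V_{a,c}$ to $V_{a,c+1}\oplus V_{a+1,c}$ and is nonzero in each component; the second component is absent if $a=c$.

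The action of $\ks$ is dual to that of the operators $Z_i=|x|^2\partial_i-2x_i(x\cdot\partial-w)$ on polynomials in $x$. Let $f$ be harmonic of degree $j=c-a$, and let $(x_if)_0=x_if-|x|^2\partial_if/(n+2j-2)$ be the harmonic part of $x_if$. Then
\[
Z_i\bigl(|x|^{2a}f\bigr)=2(w-c)|x|^{2a}(x_if)_0+\frac{2(\ell-a-1)}{n+2j-2}|x|^{2a+2}\partial_if .
\]
Hence the component $V_{a,c+1}\to V_{a,c}$ of the action of $\ks$ vanishes exactly when $c=w$. The component $V_{a+1,c}\to V_{a,c}$ vanishes exactly when $a+1=\ell$.

Divide the pairs $(a,c)$ into three regions: $\{a\geq\ell\}$, present only if $\ell\in\bN$; $\{c\leq w\}$, present only if $w\in\bN_0$; and the rest. The first two are disjoint because $\ell>w$. The action of $\ks$ preserves each region, and neighbors within a region are joined in both directions. So the regions give the composition factors and the splitting in~(iii).

The first region is the submodule generated by $q^\ell$, which is annihilated by $\ks$ and has grade $n+w$. The second is a finite-dimensional simple quotient whose lowest part is the trivial $O(n)$-module in grade $-w$, so it is $F(w)$. The third is $\Sigma(w)$. The second sequence in~(ii) is the dual of the first.
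\end{proof}

\section{Conformally covariant operators on the sphere}
\label{sec:sphere}

In this section we realize $\mD$ as the degree-zero cohomology of a complex with Euler characteristic $\chi$, and we compute all of the higher cohomology. For $N\in\mC$ and $p\in\bZ$, set
\[
\sH^p(N):=H^{n+p}(\kg,L;N\otimes\det),\qquad h^p(N):=\dim\sH^p(N).
\]
This is the relative Lie algebra cohomology~\cite[Chapter~I]{BW} computed by the finite-dimensional complex $(\Lambda\ks^*\otimes\Lambda\kt^*\otimes N\otimes\det)^L$. Short exact sequences in $\mC$ give long exact sequences. We call $N$ \emph{free} if it is free over $U(\kt)=\bC[\xi]$. The tensor product of a free module with any module in $\mC$ is free.

\begin{lemma}
\label{formal}
Let $N\in\mC$.
\begin{enumerate}
\item $\sH^p(N^\vee)\cong\sH^{-p}(N)^*$.
\item If $N$ is free, then $\sH^p(N)$ is the cohomology of a complex, natural in $N$, with terms
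\[
C^p(N):=(\Lambda^p\ks^*\otimes N/\kt N)^{O(n)}_{[n]} .
\]
In particular, $\sH^p(N)=0$ for $p<0$.
\item $\sH^p(V(w)\otimes N)\cong H^p(\ks,N)^{O(n)}_{[n+w]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L$ acts trivially on $\Lambda^{2n}(\kg/\kl)$, the wedge product identifies the complex of $N$ with the dual of the complex of its graded dual. This is Poincar\'e duality. Twisting by an automorphism of $(\kg,L)$ does not change cohomology, so~(i) follows.

The algebras $\ks$ and $\kt$ are abelian and $[\ks,\kt]\subset\kl$. Hence our complex is the total complex of a double complex whose differentials are the Koszul differentials of $\ks$ and $\kt$. If $N$ is free, its $\kt$-cohomology is $\Lambda^n\kt^*\otimes N/\kt N$, in degree $n$. The line $\Lambda^n\kt^*$ has grade $-n$, and $O(n)$ acts on it by $\det$. This gives~(ii).

The subspace $1\otimes N\subset V(w)\otimes N$ is $\ks$-invariant and maps isomorphically to the quotient by $\kt$. So $C^\bullet(V(w)\otimes N)$ is the Koszul complex of $\ks$ on $N$, with grades shifted by $-w$. This gives~(iii).
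\end{proof}

We omit the argument $w$ from $V,V',K,\Sigma,F$ when no confusion can arise.

\begin{lemma}
\label{vanishing}
Let $N\in\mC$ and $w,w',w''\in\bR$.
\begin{enumerate}
\item If $V(w)$ is simple, then $\sH^p(V(w)\otimes N)=0$ for $p\neq0$. In particular, $\sH^p(V'\otimes N)=0$ for $p\neq0$ and every $w$.
\item $\sH^p(V\otimes N)\cong\sH^p(K\otimes N)$ for $p\geq1$.
\item $\sH^p(K^\vee\otimes N)=0$ for $p\geq2$, and also for $p=1$ if $\ell\notin\bN$. In particular, the functor $\sH^1(K^\vee\otimes\,\cdot\,)$ is right exact.
\item $\sH^p(\Sigma\otimes N)\cong\sH^{p+1}(F(w)\otimes N)$ for $p\geq2$, and there is an exact sequence
\[
\sH^1(F(w)\otimes N)\to\sH^1(K^\vee\otimes N)\to\sH^1(\Sigma\otimes N)\to\sH^2(F(w)\otimes N)\to0 .
\]
\item $\sH^1\bigl(K(w)^\vee\otimes\Sigma(w')\otimes\Sigma(w'')\otimes N\bigr)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{formal}, $\sH^p(V\otimes N)=0$ for $p<0$ and $\sH^p(V^\vee\otimes N)=0$ for $p>0$. Simple modules are self-dual, so~(i) follows. Parts~(ii) and~(iii) follow from~(i) and the sequences
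\[
0\to V'\to V\to K\to0,\qquad0\to K^\vee\to V^\vee\to V'\to0 .
\]
Part~(iv) follows from~(iii) and the second sequence of Lemma~\ref{structure}(ii).

By right exactness, the group in~(v) is a quotient of
\[
\sH^1\bigl(K(w)^\vee\otimes K(w')^\vee\otimes K(w'')^\vee\otimes N\bigr).
\]
By duality it suffices to show that $K(w)\otimes K(w')\otimes K(w'')$ is free. This is clear if one factor is a module $V$. Otherwise the product is
\[
\bC[\xi,\eta,\zeta]/\bigl(q(\xi)^{\ell},q(\eta)^{\ell'},q(\zeta)^{\ell''}\bigr),\qquad\ell,\ell',\ell''\in\bN,
\]
and $\kt$ acts by the components of $\xi+\eta+\zeta$. (Such rings appear in the study of free field primaries~\cite{dMKR}.) The common zero set of these $n$ linear forms and the three displayed polynomials is
\[
\{(\xi,\eta)\in\bC^{2n}:q(\xi)=q(\eta)=\xi\cdot\eta=0\}.
\]
It has dimension $2n-3$, because $n\geq3$ implies that $q$ does not vanish identically on any hyperplane. So these $n+3$ homogeneous polynomials in $3n$ variables form a regular sequence. Hence the $n$ linear forms are a regular sequence on our graded module, which is therefore free.
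\end{proof}

Next we treat finite-dimensional coefficients. Below, $\Hom$ denotes $O(n+2)$-equivariant maps.

\begin{lemma}
\label{finite}
Let $F$ be a finite-dimensional $O(n+2)$-module.
\begin{enumerate}
\item $h^p(V(w)\otimes F)=0$ for $p\notin\{0,n\}$, and
\begin{align*}
h^0(V(w)\otimes F)&=\dim\Hom(F(-n-w),F),\\
h^n(V(w)\otimes F)&=\dim\Hom(F(w)\otimes\det,F).
\end{align*}
\item If $n$ is even, then $h^3(F)=0$ and $h^2(F)=h^4(F)$.
\item If $n$ is even and $w\in\bN_0$, then
\[
h^0(K(w)^\vee\otimes F)=0,\qquad h^1(K(w)^\vee\otimes F)=\dim\Hom(F(w),F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use Lemma~\ref{formal}(iii). Consider an irreducible $\mathfrak{so}(n+2)$-summand of $F$, and let $(x_0,x_1,\dotsc)$ be its highest weight plus the half-sum of positive roots. By Kostant's theorem~\cite{Kostant}, the corresponding vector for each $\mathfrak{so}(n)$-constituent of its $\ks$-cohomology is obtained by deleting one entry $x_j$, up to the sign of the last entry. The constituents with $j=0$ lie in degrees $0$ and $n$. Now $x_0\geq n/2$, while the vector of the trivial $\mathfrak{so}(n)$-module has entries at most $n/2-1$. So invariants occur only in degrees $0$ and $n$.

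For irreducible $F$, the space $H^0(\ks,F)$ is the part of lowest grade. It is the trivial $O(n)$-module in grade $n+w$ exactly when $F=F(-n-w)$. Likewise $H^n(\ks,F)$ is $\Lambda^n\ks^*$ tensored with the part of highest grade. It is the trivial $O(n)$-module in grade $n+w$ exactly when $F=F(w)\otimes\det$.

(ii) Nontrivial irreducible $\kg$-summands of $F$ have no relative cohomology, and $H^\bullet(\kg,\kl;\bC)$ is the cohomology of the complex quadric $SO(n+2)/(SO(n)\times SO(2))$; see~\cite[Chapters~I and~II]{BW}. The latter vanishes in odd degrees. In degrees $n+2$ and $n+4\leq2n$ it is spanned by a power of the K\"ahler class, which is $O(n)$-invariant. Thus $h^3(F)=0$, and $h^2(F)$ and $h^4(F)$ both equal $\dim(F\otimes\det)^{O(n+2)}$.

(iii) Here $V'=V(-n-w)$. By~(i), $\sH^p(V\otimes F)=0$ for $p\leq0$. The sequence $0\to V'\to V\to K\to0$ then gives $\sH^{-1}(K\otimes F)\cong\sH^0(V'\otimes F)$ and $\sH^0(K\otimes F)=0$. Now apply~(i) and duality.
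\end{proof}

The next lemma accounts for the numbers $J_{ij}$.

\begin{lemma}
\label{J}
Let $F$ be a finite-dimensional $O(n+2)$-module, and let $\ell=w+\frac n2$ and $\ell'=w'+\frac n2$. Then
\[
h^1\bigl(V(w)\otimes\Sigma(w')\otimes F\bigr)=h^1\bigl(V(w)\otimes K(w')^\vee\otimes F\bigr)=J(\ell,\ell';F).
\]
\end{lemma}

\begin{proof}
The first equality follows from Lemmas~\ref{vanishing}(iv) and~\ref{finite}(i), since $n\geq3$. If $\ell'\notin\bN$, the second follows from Lemma~\ref{vanishing}(iii).

Let $\ell'\in\bN$. The group $H^1(\ks,K(w')^\vee\otimes F)$ is dual, grade by grade, to the homology group $H_1(\kt,K(w')\otimes F)$. We compute the latter from the free resolution
\[
0\to V'(w')\otimes F\to V(w')\otimes F\to K(w')\otimes F\to0 .
\]
Modulo $\kt$, the first map becomes the action of $q^{\ell'}\in U(\kt)$ on $F$. By Lemma~\ref{formal}(iii), the required dimension is therefore that of the kernel of
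\[
\mu_\ell:=q^{\ell'}\colon F^{O(n)}_{[\ell-\ell']}\to F^{O(n)}_{[\ell+\ell']} .
\]
If $\ell\notin\bZ$, the domain is zero. If $\ell\leq0$, then $V(w)$ is simple, so $\mu_\ell$ is injective by Lemma~\ref{vanishing}(i). If $\ell\in\bN$, a nondegenerate invariant bilinear form on $F$ identifies the transpose of $\mu_\ell$ with $\mu_{-\ell}$, which we have just shown to be injective. So $\mu_\ell$ is surjective, and its kernel has dimension $e_F(\ell-\ell')-e_F(\ell+\ell')$.
\end{proof}

We return to the weights $w_0,\dotsc,w_m$. Write $V_i=V(w_i)$, and similarly $V_i',K_i,\Sigma_i,F_i$. For $A\subseteq\{1,\dotsc,m\}$, set
\[
N_A:=V_0\otimes\bigotimes_{i\in A}\Sigma_i\otimes\bigotimes_{i\in\{1,\dotsc,m\}\setminus A}F_i .
\]
By Lemma~\ref{formal}(iii), $\sH^p(V_0\otimes N)$ depends only on the action of $\ks$ and $L$ on $N$. We may therefore apply the splitting of Lemma~\ref{structure}(iii) to each input. Summands containing a factor $V_i'$ contribute only in degree zero, by Lemma~\ref{vanishing}(i). Hence
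\begin{equation}
\label{eqn:split}
\sH^p(V_0\otimes\dotsm\otimes V_m)\cong\bigoplus_A\sH^p(N_A)\qquad\text{for $p\geq1$}.
\end{equation}

\begin{proposition}
\label{summands}
For $p\geq1$,
\[
h^p(N_A)=\delta_{p+|A|,n}\,I^-+\begin{cases}J_{0i},&\text{if $p=1$ and $A=\{i\}$},\\J_{ij}-I^+,&\text{if $p=1$ and $A=\{i,j\}$, $i\neq j$},\\0,&\text{otherwise}.\end{cases}
\]
\end{proposition}

\begin{proof}
Lemma~\ref{finite}(i) gives $h^p(N_\emptyset)=\delta_{p,n}I^-$ for $p\geq1$. If $p\geq2$ or $|A|\geq3$, then Lemma~\ref{vanishing}(iv) and~(v) give $\sH^p(N_A)\cong\sH^{p+1}(N_{A\setminus\{i\}})$ for $i\in A$. Iterating gives $h^p(N_A)=h^{p+|A|}(N_\emptyset)$, as claimed. The case $p=1$, $|A|=1$ is Lemma~\ref{J}.

It remains to treat $p=1$ and, after relabeling, $A=\{1,2\}$. For the rest of the proof we omit tensor signs, and we suppress the factor $F_3\otimes\dotsm\otimes F_m$, which is present in every module. Thus $E=F_0F_1F_2$, and we must show that
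\begin{equation}
\label{eqn:goal}
h^1(V_0\Sigma_1\Sigma_2)=J_{12}-I^++\delta_{3,n}I^- .
\end{equation}
For $P\in\{V_0,F_0\}$, Lemma~\ref{vanishing}(iv) gives an exact sequence, natural in $P$,
\begin{equation}
\label{eqn:P}
\sH^1(PK_1^\vee\Sigma_2)\to\sH^1(P\Sigma_1\Sigma_2)\to\sH^3(PF_1F_2)\to0 .
\end{equation}
The kernel of $V_0\to F_0$ is an extension of $\Sigma_0$ by $V_0'$. The right exact functor $\sH^1(\,\cdot\,K_1^\vee\Sigma_2)$ vanishes on both, by Lemma~\ref{vanishing}(i) and~(v). Hence
\[
Y:=\sH^1(V_0K_1^\vee\Sigma_2)\cong\sH^1(F_0K_1^\vee\Sigma_2).
\]
Also, Lemmas~\ref{vanishing}(ii) and~\ref{J} give
\begin{equation}
\label{eqn:two-J}
h^1(F_0K_1\Sigma_2)=J_{12}=h^1(F_0K_1^\vee K_2).
\end{equation}
Since~\eqref{eqn:goal} is symmetric in the indices $1$ and $2$, the following three cases are exhaustive.

\emph{Case 1: $F_0=0$ or $\ell_1\notin\bN$.} Then $Y=0$, so~\eqref{eqn:P} gives $h^1(V_0\Sigma_1\Sigma_2)=\delta_{3,n}I^-$. Clearly $J_{12}=0$. If $E\neq0$, then $w_1\in\bN_0$ and $\ell_1\notin\bN$, so $n$ is odd. Then $\sum w_i=2k-n$ is odd, and $-\Id\in O(n+2)$ acts on $E$ by $-1$. Hence $I^+=0$, and~\eqref{eqn:goal} holds.

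\emph{Case 2: $F_1=0$.} Then $I^\pm=0$ and $\Sigma_1=K_1\cong K_1^\vee$. So $h^1(V_0\Sigma_1\Sigma_2)=\dim Y=J_{12}$ by~\eqref{eqn:two-J}.

\emph{Case 3: $w_0,w_1,w_2\in\bN_0$ and $\ell_1,\ell_2\in\bN$.} Then $n$ is even. By Lemma~\ref{finite}, the last group in~\eqref{eqn:P} vanishes for both choices of $P$. We obtain surjections
\[
Y\to\sH^1(V_0\Sigma_1\Sigma_2)\to\sH^1(F_0\Sigma_1\Sigma_2).
\]
It suffices to show that $\dim Y=J_{12}-I^+\leq h^1(F_0\Sigma_1\Sigma_2)$.

The sequence $0\to\Sigma_2\to K_2\to F_2\to0$ and Lemma~\ref{vanishing}(iii) give an exact sequence
\[
\sH^0(F_0K_1^\vee F_2)\to Y\to\sH^1(F_0K_1^\vee K_2)\to\sH^1(F_0K_1^\vee F_2)\to0 .
\]
By Lemma~\ref{finite}(iii), the first group is zero and the last has dimension $I^+$. So $\dim Y=J_{12}-I^+$ by~\eqref{eqn:two-J}.

The sequence $0\to\Sigma_1\to K_1\to F_1\to0$ gives an exact sequence
\begin{multline*}
\sH^1(F_0\Sigma_1\Sigma_2)\to\sH^1(F_0K_1\Sigma_2)\to\sH^1(F_0F_1\Sigma_2)\\
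\to\sH^2(F_0\Sigma_1\Sigma_2)\to\sH^2(F_0K_1\Sigma_2).
\end{multline*}
By Lemma~\ref{vanishing}(ii) and~(iv), the last group is $\sH^3(F_0V_1F_2)$, which is zero because $n\neq3$. By Lemmas~\ref{vanishing}(iv) and~\ref{finite}(iii),
\begin{gather*}
h^2(F_0\Sigma_1\Sigma_2)=h^4(E),\\
h^1(F_0F_1\Sigma_2)\leq h^1(F_0F_1K_2^\vee)+h^2(E)=I^++h^2(E).
\end{gather*}
Together with~\eqref{eqn:two-J} and Lemma~\ref{finite}(ii), this yields
\[
h^1(F_0\Sigma_1\Sigma_2)\geq J_{12}-I^+-h^2(E)+h^4(E)=J_{12}-I^+ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
Let $N=V_0\otimes\dotsm\otimes V_m$. By~\eqref{eqn:singular} and Lemma~\ref{formal}(iii), $\dim\mD=h^0(N)$. The space $C^p(N)$ consists of the $O(n)$-invariants in the tensor product of $\Lambda^p\bC^n$ with the polynomials of degree $2k-p$ in $m$ vectors. The Koszul identity
\[
\sum_p(-1)^p\Lambda^p\bC^n\otimes\Sym^{d-p}\bC^n=0\qquad(d>0)
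\]
of virtual $O(n)$-modules removes one of these vectors from the alternating sum. Hence $\sum_{p\geq0}(-1)^ph^p(N)=\chi$. By~\eqref{eqn:split} and Proposition~\ref{summands},
\[
h^0(N)=\chi+\sum_{i=1}^mJ_{0i}+\sum_{1\leq i<j\leq m}(J_{ij}-I^+)+I^-\sum_{a=0}^{n-1}(-1)^{n-1-a}\binom ma .
\]
The last sum equals $\binom{m-1}{n-1}$, which gives the formula.

Each $J_{0i}$ is a dimension. So is each $J_{ij}-I^+$: it equals $h^1(N_{\{i,j\}})$ if $n\neq3$, and it is $J_{ij}$ if $n$ is odd. Thus $h^0(N)\geq\chi$.
\end{proof}

\begin{proof}[Proof of the formulas in Corollary~\ref{tri}]
For $r=4\leq n+1$ we have $I^-=0$. The invariants of two vectors are freely generated by three inner products, so $\chi=\binom{k+2}{2}$.

Let $[d]$ be the sum of the characters of $SO(2)$ with exponents $-d,-d+2,\dotsc,d$, and let $\mathcal H_a$ be the harmonic polynomials of degree $a$ on $\bR^n$. The proof of Lemma~\ref{structure} shows that $F(b)=\bigoplus_{a\leq b}\mathcal H_a\otimes[b-a]$. So the $O(n)$-invariants of $F(b)\otimes F(b')$ are
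\[
\bigoplus_a[b-a]\otimes[b'-a]=\bigoplus_a\ \bigoplus_{\substack{|b-b'|\leq d\leq b+b'-2a\\ d\equiv b+b'\ (2)}}[d].
\]
Since $\ell_i+\ell_j+b+b'=2k$, a summand $[d]$ contributes $1$ to $J_{ij}$ if $|\ell_i-\ell_j|\leq d\leq\ell_i+\ell_j-2$, and contributes $0$ otherwise.
\end{proof}

\section{Curved analogues}
\label{sec:curved}

In this section we prove Theorem~\ref{curved} by evaluating a given operator of the sphere on the null cone of each ambient tangent space. Let $\cg$ be as in~\eqref{eqn:normal}. For $z\in\mG$ and $Y\in T_z\cmG$ near $X_z$, set
\[
\Phi_z(Y):=\exp_z(Y-X_z).
\]

\begin{lemma}
\label{exp}
We have $Q(\Phi_z(Y))=\cg_z(Y,Y)$, and $\Phi_z$ carries the Euler vector field of $T_z\cmG$ to $X$.
\end{lemma}

\begin{proof}
Let $v=Y-X_z$ and $\gamma(\sigma)=\exp_z(\sigma v)$, and let $P_\sigma$ denote parallel transport along $\gamma$. Since $\cnabla X=\Id$, we have $X_{\gamma(\sigma)}=P_\sigma(X_z+\sigma v)$. Setting $\sigma=1$ proves the first claim.

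The identity $\cnabla X=\Id$ also implies that inserting $X$ in any slot of the curvature tensor gives zero. Hence
\[
\sigma P_\sigma Y=\sigma\bigl(X_{\gamma(\sigma)}+(1-\sigma)\gamma'(\sigma)\bigr)
\]
is a Jacobi field. It vanishes at $\sigma=0$, with derivative $Y$. Therefore $(d\exp_z)_v(Y)=X_{\gamma(1)}$, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curved}]
Let $D\in\mD$. By Lemma~\ref{exp}, if $u\in\mE[w]$, then $\Phi_z^*u$ is defined on the null cone of $T_z\cmG$ near $X_z$ and is homogeneous of degree $w$. We extend it by homogeneity along rays. Identify $T_z\cmG$ isometrically with $\bR^{n+1,1}$ so that $X_z$ lies in the future cone, and set
\begin{equation}
\label{eqn:curved}
D^\kc(u_1\otimes\dotsm\otimes u_m)(z):=D\bigl(\Phi_z^*u_1\otimes\dotsm\otimes\Phi_z^*u_m\bigr)(X_z).
\end{equation}
Two identifications differ by an element of $G$, so the choice does not matter. In Minkowski space each $\Phi_z$ is the identity, and we recover $D$.

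\emph{Weight.} The dilation $\delta_s$ is a homothety preserving $X$. Hence $d\delta_s=sR$ for a linear isometry $R\colon T_z\cmG\to T_{\delta_sz}\cmG$, and
\[
X_{\delta_sz}=R(sX_z),\qquad\Phi_{\delta_sz}\circ sR=\delta_s\circ\Phi_z .
\]
It follows that $R^*\Phi_{\delta_sz}^*u=\Phi_z^*u$ for every density $u$. So the value of~\eqref{eqn:curved} at $\delta_sz$ is the right-hand side of~\eqref{eqn:curved} evaluated at $sX_z$. Thus $D^\kc$ takes values in $\mE[-n-w_0]$.

\emph{Naturality.} Fix $g\in\kc$, take normal coordinates $x$ centered at $p\in M$, and let $z=(1,p,0)$. The section
\[
Y(y):=\partial_t+y^i\partial_{x^i}-\tfrac12|y|^2\partial_\rho,\qquad y\in\bR^n,
\]
of the null cone of $T_z\cmG$ induces the Euclidean metric. Write $\Phi_z(Y(y))=(\tau(y),\varphi(y),0)$. Let $D_0$ be the constant-coefficient form of $D$, which is $O(n)$-invariant and homogeneous of total order $2k$. In the trivialization by $g$, the value of~\eqref{eqn:curved} at $p$ is
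\begin{equation}
\label{eqn:local}
D_0\bigl(\tau^{w_1}(u_1\circ\varphi)\otimes\dotsm\otimes\tau^{w_m}(u_m\circ\varphi)\bigr)(0).
\end{equation}
By the geodesic equation and (A1), the Taylor coefficients of $\tau$ and $\varphi$ are universal polynomials in those of $g$. So~\eqref{eqn:local} is an $O(n)$-invariant polynomial in the jets of $g$ and the $u_i$ in normal coordinates. By Weyl's theorem~\cite{Weyl}, it is a linear combination of complete contractions.

\emph{Conformal covariance.} Definition~\eqref{eqn:curved} is invariant under dilation-equivariant diffeomorphisms fixing $\mG$. By (A2), it remains to show that~\eqref{eqn:local} is unchanged when $g_\rho$ is replaced by $g'_\rho$. This is clear if $n$ is odd. Let $n$ be even and $2k\leq n$, and let $\tau',\varphi'$ be the maps determined by $g'_\rho$.

Substitute $x=\varepsilon\bar x$ and $\rho=\varepsilon^2\bar\rho$. Then
\[
\varepsilon^{-2}\cg=2\bar\rho\,dt^2+2t\,dt\,d\bar\rho+t^2(g_{\varepsilon^2\bar\rho})_{ij}(\varepsilon\bar x)\,d\bar x^id\bar x^j .
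\]
This family of metrics is smooth through $\varepsilon=0$, where it is flat. In the new coordinates, the initial velocity $Y(\varepsilon y)-X_z$ is independent of $\varepsilon$. Replacing $g_\rho$ by $g'_\rho$ changes the family by
\[
\varepsilon^nt^2\bar\rho^{\,n/2}T_{ij}(p)\,d\bar x^id\bar x^j+O(\varepsilon^{n+1}).
\]
By smooth dependence of geodesics on parameters, the endpoint $(t,\bar x)$ changes by $O(\varepsilon^n)$. The coefficient of $\varepsilon^n$ is found from the linearized geodesic equation of the flat metric. Since $x=\varepsilon\bar x$, we obtain
\[
\tau'(\varepsilon y)-\tau(\varepsilon y)=\varepsilon^na_T(y)+O(\varepsilon^{n+1}),\qquad\varphi'(\varepsilon y)-\varphi(\varepsilon y)=O(\varepsilon^{n+1}),
\]
where $a_T$ depends only on $T(p)$, linearly and $O(n)$-equivariantly. As $a_T$ is the term of degree $n$ in the Taylor series of $\tau'-\tau$, it is a homogeneous polynomial of degree $n$.

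Thus the $n$-jet of $\tau^{w_i}(u_i\circ\varphi)$ changes by $w_iu_i(p)a_T$. If $2k<n$, this does not affect~\eqref{eqn:local}. If $2k=n$, then~\eqref{eqn:local} changes by
\[
u_1(p)\dotsm u_m(p)\sum_{i=1}^mw_i\,D_0(1\otimes\dotsm\otimes a_T\otimes\dotsm\otimes1)(0),
\]
with $a_T$ in the $i$-th slot. The sum is an $O(n)$-invariant linear function of the trace-free tensor $T(p)$, so it is zero.

\emph{Formal self-adjointness.} Suppose that $w_0=\dotsm=w_m$. Average the Dirichlet form of $D^\kc$ over $S_r$. The result is symmetric and conformally invariant. By integration by parts, it is the Dirichlet form of a natural operator, which is therefore conformally covariant and formally self-adjoint. If $D$ is formally self-adjoint, then the averaging changes nothing on $S^n$.
\end{proof}

\begin{remark}
\label{rk:sharp}
Let $n$ be even and $2k>n$. Take $w_1=k-\frac n2$ and $w_2=\dotsm=w_m=0$. The Euclidean operator $(\Delta^ku_1)u_2\dotsm u_m$ belongs to $\mD$. Setting $u_2=\dotsm=u_m=1$ in a curved analogue would give a natural conformally covariant operator with leading term $\Delta^k$. Gover and Hirachi~\cite{GH} proved that no such operator exists.
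\end{remark}

\section{Formal self-adjointness}
\label{sec:fsa}

In this section all weights equal $w=-\frac{n-2k}{r}$. We first show that formal self-adjointness descends from the ambient space, and then count the formally self-adjoint operators on the sphere.

\begin{proof}[Proof of Theorem~\ref{descent}]
Since $\cD$ is formally self-adjoint, it is symmetric in its inputs. So~\eqref{eqn:commute} holds in every slot. By~\cite[Proposition~2.1]{CC}, restriction to $\mG$ then induces a conformally covariant operator $D$, which is also symmetric in its inputs. It remains to show that its Dirichlet form is symmetric in $u_0$ and $u_1$.

Use the metric~\eqref{eqn:normal}. Let $u_0,\dotsc,u_m\in C_0^\infty(M)$ and set $\cu_i:=t^wu_i$. Abbreviate $\mathcal L(f):=\cD(f\otimes\cu_2\otimes\dotsm\otimes\cu_m)$. Integration by parts and the formal self-adjointness of $\cD$ give a pointwise identity
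\begin{equation}
\label{eqn:green}
f\mathcal L(\cu_1)-\cu_1\mathcal L(f)=\divg B,
\end{equation}
where the vector field $B$ is a natural multilinear differential expression of homogeneity $-2k$ in $f,\cu_1,\dotsc,\cu_m$.

Take $f=Q^{-1}\cu_0$ on $\{\rho\neq0\}$. After multiplication by a cutoff function of $\rho$, it lies in $\cmE[w-2]$. Since $\mathcal L$ is local, \eqref{eqn:commute} gives $\mathcal L(f)=Q^{-1}\mathcal L(\cu_0)$ on $\{\rho\neq0\}$. Thus~\eqref{eqn:green} becomes
\begin{equation}
\label{eqn:residue}
Q^{-1}\bigl(\cu_0\mathcal L(\cu_1)-\cu_1\mathcal L(\cu_0)\bigr)=\divg B .
\end{equation}
Dilations are homotheties and $rw-2-2k=-n-2$, so
\[
B=t^{-n-2}\bigl(a\,t\partial_t+b^i\partial_{x^i}+c\,\partial_\rho\bigr).
\]
Here $a,b^i,c$ are functions of $(x,\rho)$, compactly supported in $x$, which become smooth after multiplication by a power of $\rho$. The ambient volume element is $t^{n+1}\,dt\,d\rho\dvol_{g_\rho}$. Hence the first term of $B$ is divergence-free, and the divergence of the second integrates to zero over $M$. Integrating~\eqref{eqn:residue} over $M$, at $t=1$ and fixed small $\rho\neq0$, gives
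\[
\frac1{2\rho}\int_M\bigl(\cu_0\mathcal L(\cu_1)-\cu_1\mathcal L(\cu_0)\bigr)\dvol_{g_\rho}=\frac{d}{d\rho}\int_Mc\dvol_{g_\rho}.
\]
The formal Laurent expansion of a derivative has no $\rho^{-1}$ term. Therefore the integral on the left vanishes at $\rho=0$. This is the required symmetry.

Finally, the recurrence relations imposed on $A$ in~\cite{CC} make~\eqref{eqn:cc} satisfy~\eqref{eqn:commute} in each of its three slots; this is how~\cite[Theorem~1.1]{CC} is proved. The cyclic symmetrization inherits this property, and it is formally self-adjoint in the ambient space by~\cite[Theorem~1.2]{CC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fsa-count}]
The group $S_r$ acts on $N:=V(w)^{\otimes r}$, and hence on the complex $C^\bullet(N)$ of Lemma~\ref{formal}(ii). The quotient $N/\kt N$ is the ring of polynomials on $\{\xi_0+\dotsm+\xi_m=0\}$. The identification of $\mD\otimes\bC$ with $\sH^0(N)\subseteq C^0(N)$ sends an operator to the symbol of its Dirichlet form. So the required dimension is that of $\sH^0(N)^{S_r}$.

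We claim that $\sH^p(N)^{S_r}=0$ for all $p\geq1$. If $w\notin\bN_0$, then $I^\pm$ and all $J_{ij}$ vanish, because $r\geq3$. If $w\in\bN_0$ and $n$ is odd, then $J_{ij}=0$ because $\ell_i\notin\bN$, while $I^+=0$ by parity and $I^-=0$ because $r\leq n+1$. In both cases $\sH^p(N)=0$ for $p\geq1$, by~\eqref{eqn:split} and Proposition~\ref{summands}.

The remaining case is $w=0$ and $n=2k$. Then $F_i=\bC$, $J_{ij}=I^+=1$, and $I^-=0$. So $\sH^p(N)=0$ for $p\geq2$, and
\[
\sH^1(N)=\bigoplus_{i=1}^m\sH^1(N_{\{i\}}).
\]
The quotient maps $V_j\to F_j=\bC$ for $j\neq0,i$ induce a map $\pi_i\colon\sH^1(N)\to\sH^1(V_0\otimes V_i)$. By Lemma~\ref{structure}(iii), it is injective on the $i$-th summand and zero on the others. It also commutes with the transposition $(0\,i)$. The space $C^1(V_0\otimes V_i)$ is spanned by $|\xi_i|^{2k-2}\xi_i$, and the transposition acts on it by $-1$ because $\xi_0=-\xi_i$. Hence an $S_r$-invariant class is annihilated by every $\pi_i$, and so it is zero. This proves the claim.

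Taking $S_r$-invariants is exact, so the required dimension is $\sum_p(-1)^p\dim C^p(N)^{S_r}$. Since $m\leq n$, the fundamental theorems of invariant theory~\cite{Weyl} show that $C^p(N)$ is the degree $2k-p$ part of the free module, over the polynomial ring in the inner products, generated by the $p$-fold wedge products of $\xi_1,\dotsc,\xi_m$. That is,
\[
C^p(N)\cong\Lambda^pU\otimes\Sym^{k-p}(\Sym^2U)
\]
as $S_r$-modules. The inner products $\xi_i\cdot\xi_j$, $0\leq i<j\leq m$, form a basis of $\Sym^2U$, so $\Sym^2U\cong U\oplus W$. The Koszul identity now gives
\[
\sum_p(-1)^pC^p(N)=\Sym^kW
\]
as virtual $S_r$-modules, which proves the general formula.

For $r=4$, the module $W$ is the permutation representation on the three ways of splitting $\{0,1,2,3\}$ into two pairs. The group $S_4$ acts on these through all of $S_3$. Hence $(\Sym^kW)^{S_4}$ is the space of symmetric polynomials of degree $k$ in three variables, which has dimension $p_3(k)$.
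\end{proof}

\end{document}
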